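\documentclass[12pt, letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CI}{\mathcal{C}^{\infty}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\df}{\coloneqq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\vk}{\varkappa}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

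\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp Aharonov--Bohm resolvent estimates]{Sharp resolvent estimates and spectral gaps for the magnetic Hamiltonian with singular vector potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Aharonov--Bohm Hamiltonian with finitely many solenoids in arbitrary position, we find the largest logarithmic resonance-free region, including its additive constant, and prove resolvent estimates with the optimal exponential factor. We also locate all high frequency resonances above any logarithmic curve, and extend the estimates to the gaps between them.
\end{abstract}
\maketitle

\section{Introduction}
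Let $S=\{s_j\}_{j=1}^n\subset\RR^2$ with $n\geq2$, and let $(r_j,\phi_j)$ be polar coordinates centered at $s_j$. This paper concerns the Friedrichs extension of
\begin{equation}
P=\Big(\frac1i\nabla-\vec A\Big)^2\ \text{ on } X\df\RR^2\setminus S,\qquad \vec A=-\sum_{j=1}^n\alpha_j\nabla\phi_j,\quad \alpha_j\in\RR\setminus\ZZ,
\end{equation}
and its resolvent $R(\lambda)=(P-\lambda^2)^{-1}$. After a gauge transformation we have $0<\alpha_j<1$. \emph{Nothing is assumed about the position of the solenoids.} We write $d_{ij}=|s_i-s_j|$, $d_{\max}=\max d_{ij}$, and $\dom^s$ for the domain of $P^{s/2}$.

The size of the resonance-free region depends on how a wave passes the solenoids lying between two given ones. Suppose that the segment from $s_i$ to $s_j$ meets in its interior solenoids of fluxes $\beta_1,\dots,\beta_{l}$, in this order, which cut it into pieces of lengths $\delta_0,\dots,\delta_l$. Let $h_{ji}(\xi,\xi')$ be the Schwartz kernel of
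\begin{equation}\label{heat}
e^{\delta_l\partial_\xi^2}\,e^{-i\pi\beta_l\sgn\xi}\,e^{\delta_{l-1}\partial_\xi^2}\cdots e^{-i\pi\beta_1\sgn\xi}\,e^{\delta_0\partial_\xi^2}\quad\text{on }L^2(\RR).
\end{equation}
It is entire, and not identically zero because each factor is injective. Let $m_{ij}\geq0$ be its order of vanishing at $(0,0)$, and put
\begin{equation}
\nu_1\df\min_{i\neq j}\frac{1+m_{ij}}{2d_{ij}}\ \geq\ \frac1{2d_{\max}}.
\end{equation}
If no solenoid lies between $s_i$ and $s_j$, then $m_{ij}=0$. Our first result is the following.

\begin{theorem}\label{thm_main}
There is a constant $c_1\in\RR$, given by \eqref{c1}, with the following property. Let $\chi\in\CI_c(\RR^2;\RR)$ be nonzero and
$$T\df 2\max\{|x-s|:x\in\supp\chi,\ s\in S\}.$$
For every $\epsilon>0$ there are $M,C>0$ such that $\chi R(\lambda)\chi$ continues analytically to
\begin{equation}\label{region}
\{\lambda\in\CC:\ \re\lambda>M,\ \im\lambda>-\nu_1\log|\lambda|-c_1+\epsilon\}
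\end{equation}
and satisfies there
\begin{equation}\label{estimate}
\|\chi R(\lambda)\chi\|_{L^2\to\dom^j}\leq C|\lambda|^{j-1}e^{T\max(-\im\lambda,0)},\qquad j=0,1,2.
\end{equation}
The constants $\nu_1$, $c_1$ and $T$ are optimal: with $-\epsilon$ in place of $\epsilon$ the region \eqref{region} contains infinitely many resonances, and \eqref{estimate} fails for $j=0$ if $T$ is decreased.
\end{theorem}

Yang \cite[Theorem 1.1]{Y2} assumed that no three solenoids are collinear, and obtained the region $\im\lambda>-(\frac1{2d_{\max}}-\epsilon)\log|\lambda|$ with an unspecified $T$.

Theorem \ref{thm_main} describes the first of infinitely many gaps. To describe all of them, let $\LL$ be the set of oriented lines containing at least two solenoids. When working on one $\ell\in\LL$, we number its solenoids $1,\dots,p$ in order, with arclength coordinates $t_1<\dots<t_p$. Let $\ZZ^p_0=\{q\in\ZZ^p:\sum q_j=0\}$. For $q\in\ZZ^p_0$ put
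\begin{equation}\label{IqJq}
I_q\df\{(j,a):0\leq a<q_j\},\qquad J_q\df\{(i,b):0\leq b<-q_i\}.
\end{equation}
Form the square matrix with rows in $I_q$ and columns in $J_q$ whose entries are $\partial_\xi^a\partial_{\xi'}^bh_{ji}(0,0)$ for $i<j$ and $0$ otherwise. Call $q$ \emph{admissible} if this matrix is invertible or if $q=0$. Define
\begin{equation}\label{F}
F_\ell(\nu)\df\max_{q\text{ admissible}}\Big(\nu\,q\cdot t-\frac{|q|^2}4\Big),\qquad F\df\sum_{\ell\in\LL}F_\ell,\qquad \nu\geq0.
\end{equation}
The function $F$ is convex and piecewise affine. Let $\NN\subset(0,\infty)$ be its set of corners, and put $\Lambda_\nu=F'(\nu+)-F'(\nu-)$.

\begin{theorem}\label{thm_gaps}
The set $\NN$ is infinite, it is contained in $\bigcup_{i\neq j}(2d_{ij})^{-1}\ZZ$, and its minimum is $\nu_1$. For each $\nu\in\NN$ there is a polynomial $Q_\nu$ of degree $2\nu\Lambda_\nu$ with $Q_\nu(0)=1$, given by \eqref{Q}, such that the points
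\begin{equation}\label{points}
\lambda_{\nu,z,l}\df4\pi\nu l-i\nu\log(4\pi\nu l)-2i\nu\log z,\qquad Q_\nu(z)=0,\quad l=1,2,\dots
\end{equation}
have the following properties. Let $N>0$, let $\epsilon>0$ be small, and consider the discs $|\lambda-\lambda_{\nu,z,l}|<\epsilon$ with $\nu\leq N$. If $M$ is large, then:
\begin{enumerate}
\item outside these discs, $\chi R(\lambda)\chi$ is analytic in $\{\re\lambda>M,\ \im\lambda>-N\log|\lambda|\}$ and satisfies \eqref{estimate}, with the same $T$;
\item for $l>M$, the number of resonances in the disc centered at $\lambda_{\nu,z,l}$, counted with multiplicity, equals the multiplicity of the root $z$.
\end{enumerate}
\end{theorem}

The constant in Theorem \ref{thm_main} is therefore
\begin{equation}\label{c1}
c_1=2\nu_1\min\{\log|z|:Q_{\nu_1}(z)=0\}.
\end{equation}

\begin{corollary}\label{cor}
For $\nu\in\NN$ and $C$ large, the number of resonances with $1<\re\lambda<r$ and $\big|\im\lambda+\nu\log|\lambda|\big|\leq C$ is $\frac{\Lambda_\nu}{2\pi}r+O(1)$. Moreover:
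\begin{enumerate}
\item If no three solenoids are collinear, then for all fluxes
$$\NN=\Big\{\frac{2l+1}{2d_{ij}}:\ i<j,\ l=0,1,\dots\Big\},\qquad \Lambda_\nu=2\sum_{i<j,\ 2\nu d_{ij}\text{ odd}}d_{ij}.$$
\item For any $S$ and almost every $(\alpha_j)\in(0,1)^n$, the maximum in \eqref{F} may be taken over all of $\ZZ^p_0$. Thus $\NN$ consists of the values of $\nu$ at which, for some line, the point of $\ZZ^p_0$ nearest to $2\nu t$ changes.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem}
Suppose that exactly one pair has $d_{ij}=d_{\max}$ and $h_{ji}(0,0)\neq0$. Then
$$\nu_1=\frac1{2d_{\max}},\qquad Q_{\nu_1}(z)=1-2i\,h_{ji}(0,0)^2\sin(\pi\alpha_i)\sin(\pi\alpha_j)\,z^2.$$
If no solenoid lies between this pair, then $h_{ji}(0,0)^2=(4\pi d_{\max})^{-1}$, and so
$$c_1=\frac1{2d_{\max}}\log\frac{2\pi d_{\max}}{\sin(\pi\alpha_i)\sin(\pi\alpha_j)}.$$

Collinearity does change the answer. Let $S$ consist of three points on a line, with $s_2$ in the middle. If $\alpha_2=\frac12$, then $\nu_1=1/(2\max(d_{12},d_{23}))>1/(2d_{\max})$. If $d_{12}=d_{23}$, then for almost all fluxes $\NN=\{(2l+1)/(2d_{13}):l\geq0\}$, so none of the slopes $(2l+1)/(2d_{12})$ occurs.
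\end{remark}

The proof in \cite{Y2} uses the Vainberg parametrix, as refined by Baskin--Wunsch \cite{BW} and Galkowski \cite{Ga}. Together with the trace formula of \cite{Y1}, it gives at least $r^{1-\delta}$ resonances near the first logarithmic curve. Further strings, separated by spectral gaps, were predicted in the introduction of \cite{Y2}. Theorem \ref{thm_gaps} settles this question in every logarithmic region. The recent work of Yang--Zhang \cite{YZ} keeps the non-collinearity hypothesis, and remarks without proof that it may be dropped. Two distant solenoids were studied by Alexandrova--Tamura \cite{AT1,AT2}, and three distant, almost aligned ones by Tamura \cite{Ta}. On conic manifolds without collinear cone points, Hillairet--Wunsch \cite{HW} described the first string and a gap below it, and conjectured that generically all resonances in logarithmic regions lie on strings. Burq \cite{Bu} had earlier analyzed a single orbit between a corner and a wall.

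We do not use a parametrix. We start from an exact formula for the resolvent, which is a resummed form of \v{S}\v{t}ov\'{\i}\v{c}ek's multiple diffraction series \cite{St1,St2}, written on steepest descent contours and allowing collinear solenoids. The operators \eqref{heat} are a version of the paraxial description of forward diffraction used in physics \cite{BPS,Sh}. At high frequency the formula reduces to a finite determinant. We expand it in minors, as Gavrylenko--Lisovyy \cite{GL} do for tau functions, and read off the strings from a Newton polygon, as in \cite{AK,DMW}. The main difficulty is to exclude cancellation among the largest terms. A commutator identity shows that each line defines a shift-invariant space of Laurent series, of the kind considered by Segal--Wilson \cite{SW}. This forces the largest minor to be unique and its coefficient to be a Cauchy determinant, which never vanishes.

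Section \ref{sec_prelim} treats diffraction by one solenoid. Section \ref{sec_mero} gives the resolvent formula and identifies its poles. Section \ref{sec_line} studies one line of solenoids. We locate the resonances in Section \ref{sec_strings} and prove the resolvent estimates in Section \ref{sec_est}. Appendix \ref{app} deals with generic fluxes.

\subsection*{Future directions}
Our constants depend on $N$ and on the configuration. We do not describe resonances with $|\im\lambda|/\log|\lambda|\to\infty$, nor the way in which the strings rearrange as a configuration becomes collinear.

\section{Preliminaries}\label{sec_prelim}
Throughout the paper $k\df\re\lambda>0$, $\vk\df\max(-\im\lambda,0)$ and $d\df d_{\max}$.

\subsection{Operators and domains}\label{sec_dom}
Put $\nabla_A=\nabla-i\vec A$ and $\Phi=\sum\alpha_j\phi_j$. Locally on $X$ we have $\nabla_A=e^{-i\Phi}\nabla e^{i\Phi}$ and $P=-e^{-i\Phi}\Delta e^{i\Phi}$. Parallel transport along segments is given by
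$$g(y,x)\df\exp\Big(-i\sum_l\alpha_l\int_{[y,x]}d\phi_l\Big),\qquad g_j(x)\df\exp\Big(-i\sum_{l\neq j}\alpha_l\int_{[s_j,x]}d\phi_l\Big).$$
If the segment passes just to the left (respectively right) of $s_l$, this solenoid contributes in the limit the factor $e^{i\pi\alpha_l}$ (respectively $e^{-i\pi\alpha_l}$).

A bounded solution of $(P-\lambda^2)u=0$ in a small punctured disc around $s_j$ is, up to a smooth gauge, a series in the functions $J_{|l+\alpha_j|}(\lambda r_j)e^{il\phi_j}$, $l\in\ZZ$. Hence it lies locally in $\dom^2$.

The cutoff resolvent continues meromorphically as an operator $L^2\to\dom^2$; see \cite[Section 3]{Y2}, where the position of the solenoids plays no role. Its poles are the resonances. The multiplicity of a resonance is the rank of the residue in the variable $\lambda^2$.

\subsection{Sommerfeld integrals}
For $w\in\RR$ let $\gamma(w)\df2\arcsin(e^{-i\pi/4}w/\sqrt2)$. This function is odd, and
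$$\cos\gamma=1+iw^2,\qquad\gamma'=\sqrt2\,e^{-i\pi/4}(1+iw^2/2)^{-1/2}.$$
Thus $|\gamma'|\leq\sqrt2$ and $-\frac\pi2<\arg\gamma'\leq-\frac\pi4$. The variable $\tau\df-\im\gamma(w)$ satisfies
\begin{equation}\label{tau}
|\gamma'|\,dw\leq\sqrt2\,d\tau,\qquad\tau^2\leq2w^2,\qquad e^{|\tau|}\asymp\la w\ra^2.
\end{equation}
The curves $\Gamma_\phi=\phi+\gamma(\RR)$, $\phi\in\RR$, foliate $\CC$. They run downwards, so $\phi$ increases to their left.

We write $\la f_1,f_2\ra=\int f_1f_2\,dw$ for the \emph{bilinear} pairing, ${}^t$ for the corresponding transpose, and $\cR f(w)=f(-w)$. Put
$$e_r(w)\df e^{i\lambda r\cos\gamma(w)}=e^{i\lambda r-\lambda rw^2},\qquad p_r\df e_r\sqrt{\gamma'}.$$
Sommerfeld's formula for the Hankel functions reads
\begin{equation}\label{hankel}
\int e_r\,e^{i\alpha\gamma}\gamma'\,dw=\pi e^{i\pi\alpha/2}H^{(1)}_\alpha(\lambda r).
\end{equation}
In particular $|H_0^{(1)}(\lambda r)|\leq Ce^{-r\im\lambda}(kr)^{-1/2}$.

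\subsection{Diffraction by one solenoid}
Let $\sigma_j\df\sin(\pi\alpha_j)/\pi$ and
$$\kappa_j(\vartheta)\df\frac{\sigma_j}{i}\,\frac{e^{i\alpha_j\vartheta}}{1-e^{i\vartheta}},$$
so that $\kappa_j(\vartheta)\sim\sigma_j/\vartheta$ at $0$. For a deflection angle $\phi\notin2\pi\ZZ$, let $D_j(\phi)$ be the operator with kernel
\begin{equation}\label{D}
D_j(\phi;w,w')\df e^{-i\alpha_j\phi}\kappa_j\big(\phi+\gamma(w)-\gamma(w')\big)\sqrt{\gamma'(w)}\sqrt{\gamma'(w')}.
\end{equation}
It is $2\pi$-periodic in $\phi$, and $D_j(\phi)^t=\cR D_j(\phi)\cR$.

\begin{lemma}\label{lem_bounds}
For $r,r'>0$, $0<|\phi|\leq\pi$ and $w\in\RR$ we have, with constants independent of $\lambda$,
\begin{align}
\|(D_j(\cdot)p_r)(w)\|_{L^2(d\phi)}&\leq Ce^{\vk r}(kr)^{-1/4},\label{b1}\\
|(D_j(\phi)p_r)(w)|&\leq Ce^{\vk r}\log(2\pi/|\phi|),\label{b2}\\
\|\la p_r,D_j(\cdot)p_{r'}\ra\|_{L^2(d\phi)}&\leq Ce^{\vk(r+r')}(kr')^{-1/2},\label{b3}\\
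|\partial_w^a(D_j(\phi)p_r)(w)|&\leq C_a|\phi|^{-a-1}e^{\vk r}(kr)^{-1/2}.\label{b4}
\end{align}
\end{lemma}
\begin{proof}
Fix $0<\beta<\min_j\min(\alpha_j,1-\alpha_j)$. Since $|\re(\gamma(w)-\gamma(w'))|\leq|\tau-\tau'|$, the argument of $\kappa_j$ in \eqref{D} is at distance at least $(|\phi|+|\tau-\tau'|)/3$ from $2\pi\ZZ$. Therefore
$$|D_j(\phi;w,w')|\leq C\frac{e^{-\beta|\tau-\tau'|}}{|\phi|+|\tau-\tau'|}|\gamma'(w)\gamma'(w')|^{1/2}.$$
The $L^2(d\phi)$ norm of the fraction is at most $Ce^{-\beta|\tau-\tau'|}|\tau-\tau'|^{-1/2}$. Also $|e_r|\leq e^{\vk r}e^{-kr\tau^2/2}$ by \eqref{tau}. Minkowski's inequality and integration in $\tau'$ and $\tau$ give \eqref{b1}--\eqref{b3}. By Cauchy's estimates $|\partial_w^aD_j|\leq C_a|\phi|^{-a-1}|\gamma'(w')|^{1/2}$, which gives \eqref{b4}.
\end{proof}

Forward diffraction involves the unitary Fourier multiplier
\begin{equation}\label{Theta}
\Theta_j\df e^{-i\pi\alpha_j\sgn(-i\partial_w)},\qquad \Theta_jf(w)=\cos(\pi\alpha_j)f(w)+\sigma_j\,\mathrm{p.v.}\!\int\frac{f(w')}{w-w'}\,dw',
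\end{equation}
and the operator $K_j$ with kernel $D_j(0;w,w')-\sigma_j/(w-w')$. We call a function \emph{tempered} if it is smooth and each of its derivatives grows at most polynomially.

\begin{lemma}\label{lem_one}
The kernel of $K_j$ is tempered. For a Schwartz function $\psi$ the following hold.
\begin{enumerate}
\item Uniformly in $\phi$ we have $|D_j(\phi)\psi|\leq C_\psi e^{-\beta|\tau|}|\gamma'|^{1/2}$. The pointwise limits as $\phi\to\pm0$ exist, and
\begin{equation}\label{plemelj}
e^{\pm i\pi\alpha_j}\psi+D_j(\pm0)\psi=\Theta_j\psi+K_j\psi.
\end{equation}
\item The function $u=g_j\la p_{r_j},D_j(\phi_j-\omega)\psi\ra$ is $O(e^{-r_j\im\lambda})$. Away from the ray $\phi_j=\omega$ and the lines of $\LL$, it solves $(P-\lambda^2)u=0$, and $\nabla_Au$ is obtained by inserting the factor $i\lambda(\cos(\phi_j+\gamma),\sin(\phi_j+\gamma))$ in the pairing.
\end{enumerate}
\end{lemma}
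\begin{proof}
Let $\vartheta=\gamma(w)-\gamma(w')$. The quotient $\vartheta/(w-w')$ is an average of $\gamma'$. It is therefore tempered, of modulus at least $c(\la w\ra+\la w'\ra)^{-1}$. The function $\vartheta\kappa_j(\vartheta)$ has bounded derivatives on $|\re\vartheta|\leq|\im\vartheta|$. Thus $(w-w')D_j(0;w,w')$ is tempered and equals $\sigma_j$ on the diagonal. This proves the first claim.

We have $D_j(\phi)\psi=e^{-i\alpha_j\phi}\sqrt{\gamma'}\,f(\phi+\gamma)$, where
$$f(\vartheta)=\int\kappa_j(\vartheta-\gamma(w'))\,\frac{\psi(w')}{\sqrt{\gamma'(w')}}\,d\gamma(w').$$
This is a Cauchy-type integral over $\Gamma_0$, holomorphic off $\Gamma_0+2\pi\ZZ$. The density and its derivative along the curve are $O(e^{-|\tau'|})$. The part of the integral with $|\tau-\tau'|\lesssim1$ is bounded by the local $C^1$ norm of the density, and the rest by $C\int e^{-\beta|\tau-\tau'|-|\tau'|}d\tau'$. This is the bound in (1). By the Plemelj formulas, $D_j(\pm0)\psi$ is the principal value integral plus $\mp i\pi\sigma_j\psi$, which is \eqref{plemelj}.

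The bound in (2) follows from (1). Moreover
$$u=g_je^{-i\alpha_j(\phi_j-\omega)}\int_{\Gamma_{\phi_j}}f(\vartheta-\omega)\,e^{i\lambda(x-s_j)\cdot(\cos\vartheta,\sin\vartheta)}d\vartheta.$$
The prefactor is locally a constant multiple of $e^{-i\Phi}$. Since $k>0$, the Gaussian decay in $w$ survives small translations of the contour, so the contour can be frozen locally in $x$. The integral is then a superposition of plane waves, and we may differentiate under the integral sign.
\end{proof}

\section{Meromorphic continuation and multiple diffraction}\label{sec_mero}
In this section we express $R(\lambda)$ through a Fredholm family, and show that the resonances are exactly the points where this family is not invertible.

Let $\omega_\ell$ be the direction of $\ell\in\LL$. Let $\eta_\ell$ be a continuous branch of $\exp(-i\sum_{s_l\notin\ell}\alpha_l\phi_l)$ along $\ell$. The unknown is a family $\psi=(\psi_{\ell,j})$ of functions of $w$, indexed by the pairs with $s_j\in\ell$. Its component $\psi_{\ell,j}$ is the amplitude arriving at $s_j$ along $\ell$. Put $\HH=\bigoplus_{(\ell,j)}L^2(\RR)$, and define
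\begin{gather}
(K\psi)_{\ell,j}\df K_j\psi_{\ell,j}+\sum_{\ell'\ni s_j,\ \ell'\neq\ell}D_j(\omega_\ell-\omega_{\ell'})\psi_{\ell',j},\qquad (W\psi)_{\ell,j}\df\sum_{i<j}W^\ell_{ji}\psi_{\ell,i},\\
W^\ell_{ji}\df\frac{\eta_\ell(s_j)}{\eta_\ell(s_i)}\,e_{t_j-t_{j-1}}\Theta_{j-1}\,e_{t_{j-1}-t_{j-2}}\cdots\Theta_{i+1}\,e_{t_{i+1}-t_i}.\label{W}
\end{gather}
The kernel of $K$ is tempered and independent of $\lambda$. The operator $W$ maps tempered functions to Schwartz functions.

Let $v=e^{-\delta\lambda w^2}$ with $\delta=\frac13\min d_{ij}$, and put
$$\tK\df vKv,\qquad\tW\df v^{-1}Wv^{-1},\qquad\cA(\lambda)\df\Id-\tW\tK.$$
These operators on $\HH$ are holomorphic in $k>0$, the operator $\tK$ is Hilbert--Schmidt, and
\begin{equation}\label{norms}
\|\tW^\ell_{ji}\|\leq e^{-d_{ij}\im\lambda},\qquad\|\tK\|\leq Ck^{-1/2}\ \text{ for }k\geq1.
\end{equation}
So $\cA$ is invertible if $\im\lambda\geq0$ and $k$ is large. By analytic Fredholm theory $\cA^{-1}$ is meromorphic in $k>0$. The operator $Y\df v\cA^{-1}\tW v$ satisfies
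\begin{equation}\label{Y}
Y=W+WKY=W+YKW.
\end{equation}
Finally, for $x$ and $y$ off the lines of $\LL$ put
$$b^y_{\ell,j}\df\overline{g_j(y)}\,D_j(\omega_\ell-\phi_j(y)-\pi)p_{r_j(y)},\qquad c^x_{\ell,j}\df g_j(x)\,D_j(\phi_j(x)-\omega_\ell)^tp_{r_j(x)}.$$

\begin{proposition}\label{prop_green}
For $\re\lambda>0$, the Schwartz kernel of the continued resolvent is $\frac i{4\pi}(G_0+G_1+G_2)$, where
\begin{align*}
G_0&=\pi g(y,x)H_0^{(1)}(\lambda|x-y|),\\
G_1&=\sum_jg_j(x)\overline{g_j(y)}\,\big\la p_{r_j(x)},D_j(\phi_j(x)-\phi_j(y)-\pi)p_{r_j(y)}\big\ra,\\
G_2&=\la c^x,Yb^y\ra.
\end{align*}
\end{proposition}
\begin{proof}
Let $B$ be a ball. By Lemma \ref{lem_bounds}, $G_0$ and $G_1$ are holomorphic with values in $L^2(B\times B)$, and $vb^y$, $vc^x$ are holomorphic with values in $L^2(B;\HH)$. We may therefore assume that $\im\lambda>0$ and that $\cA$ is invertible.

Fix $y$ and let $\psi=Yb^y$. Then $\psi=W(K\psi+b^y)$, so $\psi$ is Schwartz. Write $u\df G_0+G_1+G_2=G_0+\sum_ju_j$, where $u_j=g_j\la p_{r_j},f_j(\phi_j)\ra$ and
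\begin{equation}\label{fj}
f_j(\phi)=\sum_{\ell\ni s_j}D_j(\phi-\omega_\ell)\psi_{\ell,j}+\overline{g_j(y)}\,D_j(\phi-\phi_j(y)-\pi)p_{r_j(y)}.
\end{equation}
By Lemma \ref{lem_one}, $(P-\lambda^2)u=0$ away from $y$, the lines of $\LL$ and the rays $\phi_j=\phi_j(y)+\pi$. We check that $u$ has no jumps, at points which lie on only one of these lines and rays.

On the ray behind $s_j$, the discontinuous terms have the one-sided limits
$$g_j(x)\overline{g_j(y)}\,\big\la p_{r_j(x)},\big(e^{\pm i\pi\alpha_j}+D_j(\pm0)\big)p_{r_j(y)}\big\ra,$$
and these agree by \eqref{plemelj}.

Now consider $\ell\in\LL$. By \eqref{plemelj}, the amplitude
$$o_j\df e^{\pm i\pi\alpha_j}\psi_{\ell,j}+f_j(\omega_\ell\pm0)=\Theta_j\psi_{\ell,j}+(K\psi+b^y)_{\ell,j}$$
does not depend on the sign. By \eqref{W}, the equation $\psi=W(K\psi+b^y)$ is equivalent to
\begin{equation}\label{recursion}
\psi_{\ell,1}=0,\qquad\psi_{\ell,j+1}=\frac{\eta_\ell(s_{j+1})}{\eta_\ell(s_j)}\,e_{t_{j+1}-t_j}\,o_j\qquad\text{for all }\ell\text{ and }j<p.
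\end{equation}
Induction on $j$ gives, for either sign,
$$o_j=\sum_{i\leq j}\frac{\eta_\ell(s_j)}{\eta_\ell(s_i)}\,e^{\pm i\pi(\alpha_{i+1}+\dots+\alpha_j)}\,e_{t_j-t_i}\,f_i(\omega_\ell\pm0).$$
If $x\in\ell$ is preceded by exactly $s_1,\dots,s_j$, both one-sided limits of $u_1+\dots+u_j$ at $x$ are therefore equal to $\eta_\ell(x)\eta_\ell(s_j)^{-1}\la p_{r_j(x)},o_j\ra$. The solenoids following $x$ are handled by the reversed line, and the other terms of $u$ are smooth at $x$.

All these cancellations hold pointwise in $w$. By Lemma \ref{lem_one}(2), $\nabla_Au$ has no jumps either. The finitely many crossing points in $X$ are removable, since $u$ is bounded near them. Thus $\frac i{4\pi}(P-\lambda^2)u=\delta_y$ on $X$. Since $u$ is bounded near $S$ and decays exponentially, the difference between $\frac i{4\pi}u$ and the resolvent kernel lies in $\dom^2$ and is annihilated by $P-\lambda^2$. It vanishes because $P$ is self-adjoint.
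\end{proof}

We recall some Gohberg--Sigal theory \cite[Appendix C.4]{DZ}. Near any $\lambda_0$, and up to holomorphic invertible factors on both sides, $\cA(\lambda)$ is the direct sum of an identity and finitely many scalars $(\lambda-\lambda_0)^{n_l}$. The multiplicity of $\cA$ at $\lambda_0$ is $\sum n_l$. For a finite rank perturbation of the identity, it is the order of vanishing of the determinant. If two such holomorphic Fredholm families satisfy $\|\cA_1^{-1}(\cA_2-\cA_1)\|<1$ on a circle, they have the same total multiplicity inside it.

\begin{theorem}\label{thm_mult}
If $\re\lambda_0>0$, the multiplicity of $\lambda_0$ as a resonance equals the multiplicity of $\cA$ at $\lambda_0$.
\end{theorem}
\begin{proof}
Fix an open ball $B\supset S$, and write $u[\psi](x)=\la c^x,\psi\ra$. In the first two steps $\lambda=\lambda_0$.

\emph{Step 1.} We claim that a Schwartz solution of $\psi=WK\psi$ with $u[\psi]=0$ on $B$ vanishes. Such solutions form a subspace $\mathcal Z$ of $v\ker\cA$, so $\dim\mathcal Z<\infty$. For $\psi\in\mathcal Z$ put $\psi^+_{\ell,j}=e^{i(\omega_\ell+\gamma)}\psi_{\ell,j}$, which is again Schwartz. Let $f_j$ and $f_j^+$ be given by \eqref{fj} for $\psi$ and $\psi^+$, without the last term. The identity
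$$(e^{i\vartheta}-e^{i\vartheta'})\kappa_j(\vartheta-\vartheta')=i\sigma_je^{i\alpha_j\vartheta}e^{i(1-\alpha_j)\vartheta'}$$
shows that
$$e^{i(\phi+\gamma)}f_j(\phi)=f_j^+(\phi)+a_je^{i\alpha_j\gamma}\sqrt{\gamma'}$$
for some constants $a_j$. Apply $\nabla_{A,1}+i\nabla_{A,2}$ to $u[\psi]=0$. By Lemma \ref{lem_one}(2) and \eqref{hankel},
$$u[\psi^+]+\pi\sum_ja_je^{i\pi\alpha_j/2}g_jH^{(1)}_{\alpha_j}(\lambda r_j)=0\quad\text{a.e. on }B.$$
The first term is bounded, while the $j$-th Hankel function is unbounded at $s_j$ and nowhere else in $B$. Hence all $a_j$ vanish and $u[\psi^+]=0$. Multiplying \eqref{recursion} by $e^{i(\omega_\ell+\gamma)}$ now shows that $\psi^+\in\mathcal Z$. The multiplication operator $\psi\mapsto\psi^+$ has no eigenvectors, so $\mathcal Z=\{0\}$.

\emph{Step 2.} Reflect the configuration by $x\mapsto\bar x$, keep the fluxes, and match each $\ell$ with its mirror image traversed backwards, which has direction $\pi-\omega_\ell$. Mark the objects of the new configuration by a check. The reflection inverts $\eta_\ell$ and $g_j$. The transposes of $D_j(\phi)$, $K_j$ and $\Theta_j$ are their conjugates by $\cR$. Hence
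$$K^t=\cR\check K\cR,\qquad W^t=\cR\check W\cR,\qquad b^y=\cR\check c^{\,\bar y}.$$
Write $G_2=\mathsf C\cA^{-1}\mathsf B$ on $L^2(B)$, where $\mathsf C\xi(x)=\la vc^x,\xi\ra$ and $\mathsf Bf=\int_B\tW vb^yf(y)\,dy$. By Step 1, $\mathsf C$ is injective on $\ker\cA$. If $0\neq\xi\in\ker\cA^t$, then $\cR\tW^t\xi$ is a nonzero element of $\ker\check\cA$, and $\mathsf B^t\xi(y)=\la v\check c^{\,\bar y},\cR\tW^t\xi\ra$. By Step 1 for the reflected configuration, $\mathsf B^t$ is injective on $\ker\cA^t$.

\emph{Step 3.} For a meromorphic family $\mathsf G$, let $\mathcal P(\mathsf G)$ be the space of polar parts at $\lambda_0$ of $\mathsf G(\lambda)f(\lambda)$, with $f$ holomorphic. The multiplicity of $\cA$ is $\dim\mathcal P(\cA^{-1})$. By Step 2, the map $(f,\xi)\mapsto\mathsf Bf+\cA\xi$ is onto at $\lambda_0$, so it has a holomorphic right inverse nearby. Hence $\mathcal P(\cA^{-1}\mathsf B)=\mathcal P(\cA^{-1})$. The top coefficient of a nonzero element of this space lies in $\ker\cA(\lambda_0)$, so $\mathsf C(\lambda_0)$ does not annihilate it. As $G_0+G_1$ is holomorphic, we obtain $\dim\mathcal P(1_BR1_B)=\dim\mathcal P(\cA^{-1})$.

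Finally, a polar part $\sum_lu_l(\lambda^2-\lambda_0^2)^{-l}$ of $R(\lambda)f(\lambda)$ satisfies $u_{l+1}=(P-\lambda_0^2)u_l$, so it is determined by $u_1$. The Laurent coefficients of $R$ satisfy $R_{l+1}=R_l(P-\lambda_0^2)$ on $\CI_c(B\setminus S)$, so the possible $u_1$ form exactly the range of $R_1$. Thus $\dim\mathcal P(1_BR1_B)$ is the rank of the residue.
\end{proof}

\section{Propagation along a line of solenoids}\label{sec_line}
In this section we fix $\ell\in\LL$ and find the largest minor of $W^\ell$ in the basis of monomials. For $i<j$ define
$$V_{ji}\df e^{-(t_j-t_{j-1})w^2}\Theta_{j-1}\cdots\Theta_{i+1}e^{-(t_{i+1}-t_i)w^2},\qquad\mu^{ab}_{ji}\df\la w^a,V_{ji}w^b\ra,$$
and put $\mu^{ab}_{ji}=0$ for $i\geq j$. We regard $\mu$ as a matrix with rows $(j,a)$ and columns $(i,b)$.

The $\Theta_l$ commute with dilations. Hence, for $\lambda>0$ and then by analyticity for $k>0$,
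\begin{equation}\label{scaling}
\la w^a,W^\ell_{ji}w^b\ra=\frac{\eta_\ell(s_j)}{\eta_\ell(s_i)}\,e^{i\lambda(t_j-t_i)}\lambda^{-(a+b+1)/2}\mu^{ab}_{ji}.
\end{equation}
The Fourier transform gives $\la e^{-iw\xi},V_{ji}e^{iw\xi'}\ra=2\pi h_{ji}(\xi,\xi')$, and so
\begin{equation}\label{muh}
\mu^{ab}_{ji}=2\pi(i\partial_\xi)^a(-i\partial_{\xi'})^bh_{ji}(0,0).
\end{equation}
Thus $q$ is admissible exactly when $\det\mu_{I_q,J_q}\neq0$, the empty minor being $1$. Also $h_{ij}(\xi,\xi')=h_{ji}(\xi',\xi)$. Therefore reversing $\ell$ transposes $\mu$, up to signs of rows and columns.

By \eqref{Theta} we have $[w,\Theta_l]f=\sigma_l\int f$. Expanding $[w,V_{ji}]$ gives the key identity
\begin{equation}\label{shift}
\mu^{a+1,b}_{ji}-\mu^{a,b+1}_{ji}=\sum_l\mu^{a0}_{jl}\,\sigma_l\,\mu^{0b}_{li}.
\end{equation}
For a set $I$ of rows and a set $J$ of columns with $|I|=|J|$, put
$$L\df\sum_{(j,a)\in I}t_j-\sum_{(i,b)\in J}t_i,\qquad E\df\sum_{(j,a)\in I}\Big(\frac a2+\frac14\Big)+\sum_{(i,b)\in J}\Big(\frac b2+\frac14\Big)\in\frac12\ZZ.$$
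The corresponding minor of \eqref{scaling} is $e^{i\lambda L}\lambda^{-E}\det\mu_{I,J}$, up to a unimodular constant. For $(I_q,J_q)$ we have $L=q\cdot t$ and $E=|q|^2/4$. Call $\nu>0$ \emph{regular} if $2\nu d_{ij}\notin\ZZ$ for all pairs of distinct solenoids.

\begin{theorem}\label{thm_minor}
Let $\nu$ be regular and let $m>4\nu d+1$ be an integer. Among the nonzero minors of $\mu$ whose indices satisfy $a,b<m$, exactly one maximizes $\nu L-E$. It is $(I_q,J_q)$ for some $q\in\ZZ^p_0$ independent of $m$, and the maximum is $F_\ell(\nu)$.
\end{theorem}
\begin{proof}
Let $\mathbf e_j$ be the standard basis of $\CC^p$. Let $\mathcal V$ be the space of finite linear combinations of the formal series
$$\xi_{i,b}\df\zeta^b\mathbf e_i+\sum_{j}\sum_{a\geq0}\sigma_j\mu^{ab}_{ji}\,\zeta^{-a-1}\mathbf e_j,\qquad b\geq0.$$
Identity \eqref{shift} says that $\zeta\xi_{i,b}=\xi_{i,b+1}+\sum_l\sigma_l\mu^{0b}_{li}\xi_{l,0}$. Hence $\zeta\mathcal V\subset\mathcal V$.

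Give the monomial $\zeta^l\mathbf e_j$ the weight $\nu t_j+\frac l2+\frac14$. Since $\nu$ is regular, distinct monomials have distinct weights. If two exponents differ by more than $2\nu d$, the monomial with the larger exponent is heavier. The \emph{leading monomial} of a nonzero element of $\mathcal V$ is the heaviest one occurring in it.

The set of leading monomials is stable under multiplication by $\zeta$. For $b\geq2\nu d$ it contains $\zeta^b\mathbf e_i$, which leads $\xi_{i,b}$. All its exponents are at least $-2\nu d$, because every nonzero element of $\mathcal V$ contains a monomial with nonnegative exponent. So this set equals $\{\zeta^l\mathbf e_j:l\geq-q_j\}$ for some $q\in\ZZ^p$ with $|q_j|<m$.

Let $\mathcal V_m$ be the span of the $\xi_{i,b}$ with $b<m$. An element of $\mathcal V$ whose leading exponent is less than $2\nu d$ contains no exponent $\geq m$, so it lies in $\mathcal V_m$. Therefore the leading monomials of $\mathcal V_m$ are exactly
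\begin{equation}\label{leading}
\{\zeta^l\mathbf e_j:\ -q_j\leq l<m\}.
\end{equation}
By Gaussian elimination, $\mathcal V_m$ has a basis in which each of them leads exactly one element. Since $\dim\mathcal V_m=pm$, we get $q\in\ZZ^p_0$.

Associate with $(I,J)$ the set of $pm$ monomials
$$\{\zeta^{-a-1}\mathbf e_j:(j,a)\in I\}\cup\{\zeta^b\mathbf e_i:0\leq b<m,\ (i,b)\notin J\}.$$
Its total weight is $\nu L-E$ plus a constant. We have $\det\mu_{I,J}\neq0$ exactly when the coefficients of these monomials are coordinates on $\mathcal V_m$. This holds for the set \eqref{leading}, which corresponds to $(I_q,J_q)$, because its coefficient matrix in the above basis is triangular.

Suppose that it holds for another set. A nonzero term in the determinant of the coefficient matrix matches each basis element with a monomial of the set that occurs in it. Each of these monomials is at most as heavy as the leading one, and at least one is lighter. So the total weight is strictly smaller.

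Every admissible vector competes once $m$ is large, and $q$ does not depend on $m$. Hence the maximum is $F_\ell(\nu)$.
\end{proof}

\begin{corollary}\label{cor_N}
The set $\NN$ is infinite, contains no regular value, and has minimum $\nu_1$.
\end{corollary}
\begin{proof}
At a regular value each $F_\ell$ has a unique maximizer, so there is no corner. The vectors $l(\mathbf e_2-\mathbf e_1)$, $l\geq0$, are admissible, because the Hankel matrices of a Gaussian are positive definite. So $F$ grows faster than linearly, and $\NN$ is infinite.

The function $F$ is nonnegative and vanishes near $0$. For regular $\nu$, we have $F(\nu)>0$ exactly when some line has a nonzero minor with $\nu L>E$. Expanding this minor, we see that this happens exactly when some nonzero entry $\mu^{ab}_{ji}$ has $2\nu d_{ij}>a+b+1$. By \eqref{muh}, this means $\nu>\nu_1$.
\end{proof}

\section{Strings of resonances and resonance-free regions}\label{sec_strings}
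It suffices to prove Theorem \ref{thm_gaps} for large regular $N$. Fix such an $N$ and an integer $m\geq8Nd+2$. We work in
$$\Omega\df\{k>M,\ -N\log|\lambda|<\im\lambda\leq1\}.$$
There $|\lambda|\asymp k$, and $\|\tW\|\leq Ck^{Nd}$ by \eqref{norms}.

We use matrices indexed by the triples $(\ell,j,a)$ with $0\leq a<m$. Let $\bW(\lambda)$ be the matrix with entries \eqref{scaling}; it is block diagonal in $\ell$. Let $\bK$ be the matrix of Taylor coefficients of the kernel of $K$ at $(0,0)$; it is block diagonal with respect to the solenoid. The Cauchy--Binet formula gives
\begin{equation}\label{CB}
\Xi(\lambda)\df\det(\Id-\bW\bK)=\sum_{I,J}(-1)^{|I|}\det\bW_{I,J}\det\bK_{J,I}=\sum_{I,J}c_{I,J}\,e^{i\lambda L}\lambda^{-E}.
\end{equation}
Here we sum over the nonzero minors of $\bW$, including those with $c_{I,J}=0$. Each is a product of nonzero minors, one for each line, and $L$ and $E$ now denote the sums over all lines. By Theorem \ref{thm_minor} and continuity, $\max(\nu L-E)=F(\nu)$ for $0\leq\nu\leq N$. A minor attaining this maximum is called \emph{active} at $\nu$.

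\begin{lemma}\label{lem_cauchy}
At a regular $\nu\leq N$ exactly one minor is active, and its coefficient $c_{I,J}$ is nonzero.
\end{lemma}
\begin{proof}
By Theorem \ref{thm_minor}, the active minor is unique and is given by one vector $q^\ell$ for each line. Reversing a line transposes $\mu$ and changes the sign of $t$. By uniqueness, it changes the sign of $q^\ell_j$ at each solenoid. So the block of $\bK_{J,I}$ at $s_j$ is square. Its rows are the $(\ell,b)$ with $b<-q^\ell_j$, and its columns are the $(\ell',a)$ with $a<q^{\ell'}_j$.

No oriented line supplies both a row and a column. The entries are therefore Taylor coefficients of
$$D_j(\omega_\ell-\omega_{\ell'};w,w')=\frac{\varphi(w)\,\varphi_{\ell'}(w')}{z_{\ell'}(w')-z_\ell(w)},\qquad z_\ell\df e^{i(\omega_\ell+\gamma)},$$
where $\varphi$ and $\varphi_{\ell'}$ do not vanish. The points $z_\ell(0)$, for $\ell\ni s_j$, are distinct, and $\frac d{dw}z_\ell(0)\neq0$. A null vector $(x_{\ell',a})$ of the block defines the rational function
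$$z\longmapsto\sum_{\ell',a}\frac{x_{\ell',a}}{a!}\,\partial_{w'}^a\frac{\varphi_{\ell'}(w')}{z_{\ell'}(w')-z}\Big|_{w'=0}.$$
It has poles of order at most $q^{\ell'}_j$ at the points $z_{\ell'}(0)$, zeros of order at least $-q^\ell_j$ at the points $z_\ell(0)$, and a zero at infinity. It has more zeros than poles, so it vanishes identically. The function multiplying $x_{\ell',a}$ has a single pole, of order exactly $a+1$. Hence all $x_{\ell',a}$ vanish.
\end{proof}

Let $0<\nu<N$. The active minors with the largest $L$ are those which remain active just to the right of $\nu$. By Lemma \ref{lem_cauchy} there is only one, and its coefficient is nonzero. The same holds for the smallest $L$. Denote the data of these two minors by $(c_\pm,L_\pm,E_\pm)$, so that $L_\pm=F'(\nu\pm)$. If $\nu\notin\NN$ they coincide, and only one minor is active.

Every active minor has $2(E-E_-)=2\nu(L-L_-)$, which is a nonnegative integer. For $\nu\in\NN$ define
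\begin{equation}\label{Q}
Q_\nu(z)\df\sum_{(I,J)\text{ active at }\nu}\frac{c_{I,J}}{c_-}\,z^{2(E-E_-)}.
\end{equation}
Then $Q_\nu(0)=1$ and $\deg Q_\nu=2\nu\Lambda_\nu$. The active terms of \eqref{CB} add up to
\begin{equation}\label{active}
c_-e^{i\lambda L_-}\lambda^{-E_-}Q_\nu(Z),\qquad Z\df e^{i\lambda/(2\nu)}\lambda^{-1/2}.
\end{equation}
Let $\Omega_\epsilon$ be $\Omega$ with the discs of Theorem \ref{thm_gaps} removed. We take $\epsilon$ so small that their closures are disjoint for large $l$. Put $\mathcal M(\lambda)\df\max|e^{i\lambda L}\lambda^{-E}|$, the maximum being over the nonzero minors.

\begin{lemma}\label{lem_det}
If $M$ is large, then $|\Xi|\geq c\mathcal M$ on $\Omega_\epsilon$ for some $c>0$. For large $l$, the number of zeros of $\Xi$ in the disc centered at $\lambda_{\nu,z,l}$ is the multiplicity of $z$.
\end{lemma}
\begin{proof}
Suppose that $\Xi/\mathcal M\to0$ along a sequence $\lambda\to\infty$ in $\Omega_\epsilon$. Passing to a subsequence, we have $-\im\lambda/\log|\lambda|\to\nu\in[0,N]$. Then $|e^{i\lambda L}\lambda^{-E}|=|\lambda|^{\nu L-E+o(1)}$, so the terms which are not active at $\nu$ are $o(\mathcal M)$.

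If $\nu\notin\NN$, a single term with nonzero coefficient remains (the empty minor when $\nu=0$). This is a contradiction. If $\nu\in\NN$, then
$$\mathcal M\asymp|e^{i\lambda L_-}\lambda^{-E_-}|\,(1+|Z|)^{\deg Q_\nu}.$$
By \eqref{active}, $Z$ tends to a root $z$ along a subsequence. Taking logarithms gives
$$\lambda=4\pi\nu l-i\nu\log\lambda-2i\nu\log z+o(1)$$
with integers $l\to\infty$. Hence $\lambda=\lambda_{\nu,z,l}+o(1)$, which is again a contradiction.

For $\lambda=\lambda_{\nu,z,l}+\zeta$, the quotient $\Xi/(c_-e^{i\lambda L_-}\lambda^{-E_-})$ tends to $Q_\nu(ze^{i\zeta/(2\nu)})$ as $l\to\infty$, locally uniformly in $\zeta$. Hurwitz's theorem gives the second claim.
\end{proof}

We now return to $\cA$. For a smooth family $b=(b_{\ell,j})$, put
$$\|b\|_{(m)}\df\max_{a\leq m}\sup_we^{-|w|}|\partial_w^ab|,$$
and let $\mathbf b$ be its vector of Taylor coefficients of order less than $m$ at $0$.

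\begin{proposition}\label{prop_red}
Let $M$ be large. On $\Omega_\epsilon$ the operator $\cA$ is invertible, the matrix $\bY\df(\Id-\bW\bK)^{-1}\bW$ is uniformly bounded, and
\begin{equation}\label{Ybound}
\la c,Yb\ra=\mathbf c^t\bY\mathbf b+O(k^{-1})\|c\|_{(m)}\|b\|_{(m)}.
\end{equation}
Moreover, part (2) of Theorem \ref{thm_gaps} holds.
\end{proposition}
\begin{proof}
The entries of $-\Xi\,\bY$ are the derivatives of $\det(\Id-\bW\bK)$ with respect to the entries of $\bK$. By \eqref{CB}, they are linear combinations of minors of $\bW$ with constant coefficients, so they are $O(\mathcal M)$. By Lemma \ref{lem_det}, $\bY$ is bounded. So is $(\Id-\bW\bK)^{-1}=\Id+\bY\bK$.

Let $U$ send the basis vector $(\ell,j,a)$ to the function $vw^a$ in the component $(\ell,j)$ of $\HH$. Then $\|U\|\leq C$ and $\bW=U^t\tW U$. Taylor's formula gives
\begin{equation}\label{taylor}
\|vb-U\mathbf b\|\leq Ck^{-m/2}\|b\|_{(m)},\qquad\|\tK-U\bK U^t\|\leq Ck^{-m/2}.
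\end{equation}
The operator $\cA_m\df\Id-\tW U\bK U^t$ has determinant $\Xi$, and
$$\cA_m^{-1}=\Id+\tW U\bK(\Id-\bW\bK)^{-1}U^t=O(k^{Nd}).$$
Hence $\cA_m^{-1}(\cA-\cA_m)=O(k^{2Nd-m/2})=O(k^{-1})$. So $\cA$ is invertible, and
$$\cA^{-1}\tW=\cA_m^{-1}\tW+O(k^{4Nd-m/2}).$$
Since $U^t\cA_m^{-1}\tW U=\bY$, this and \eqref{taylor} give \eqref{Ybound}.

For large $l$, the boundary of each disc lies in $\Omega_\epsilon$. So $\cA$ and $\cA_m$ have the same total multiplicity inside it. Lemma \ref{lem_det} and Theorem \ref{thm_mult} give the last claim.
\end{proof}

By Theorem \ref{thm_mult} there are no resonances in $\Omega_\epsilon$. The roots of $Q_\nu$ and their multiplicities are thus determined by the resonances. In particular, $Q_\nu$ does not depend on $N$ or $m$.

\section{Resolvent estimates}\label{sec_est}
We first prove \eqref{estimate} in the closed upper half-plane. Below the real axis we bound $G_2$ directly, and $G_0+G_1$ by the Phragm\'en--Lindel\"of principle. We use the function
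$$\mathfrak n(x)\df\sum_{(\ell,j)}e^{-\vk r_j(x)}\big(\|vb^x_{\ell,j}\|+\|vc^x_{\ell,j}\|\big)+\sum_j(kr_j(x))^{-1/2}.$$
Since $\|v\|_{L^2}\leq Ck^{-1/4}$, the estimate \eqref{b1} shows that, for every ball $B$,
\begin{equation}\label{n}
\|\mathfrak n\|_{L^2(B)}\leq C_Bk^{-1/2}.
\end{equation}

\begin{lemma}\label{lem_real}
For every ball $B$, we have $\|1_BR(\lambda)1_B\|\leq C|\lambda|^{-1}$ if $\im\lambda\geq0$ and $k$ is large.
\end{lemma}
\begin{proof}
For $\im\lambda\geq1$ this follows from the spectral theorem. By continuity we may assume $0<\im\lambda\leq1$. Let $f$ be supported in $B$, and let $u=R(\lambda)f$. Put $B_a=\bigcup_jB(s_j,a/k)$.

We first bound $u$ near the solenoids. By \eqref{hankel} and \eqref{b3}, $\|(G_0+G_1)(x,\cdot)\|_{L^2(B)}\leq Ck^{-1/2}$ for $x\in B_3$. The angle between $x-s_j$ and a line $\ell\ni s_j$ is at least $c\dist(x,\ell)$ on $B_3$. So \eqref{b2} bounds the norm of $vc^x$ in $L^2(B_3;\HH)$ by $Ck^{-5/4}\log k$. Also $\cA^{-1}\tW$ is bounded, by \eqref{norms}. Together with \eqref{n}, this shows that the resolvent kernel is $O(k^{-3/2})$ in $L^2(B_3\times B)$. With Caccioppoli's inequality we obtain
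\begin{equation}\label{near}
k\|u\|_{L^2(B_3)}+\|\nabla_Au\|_{L^2(B_2)}\leq Ck^{-1/2}\|f\|.
\end{equation}

Choose $\theta$ equal to $0$ on $B_1$ and to $1$ outside $B_2$, with $\partial^a\theta=O(k^{|a|})$. Put $\tilde u=\theta u$ and $\tilde f=(P-\lambda^2)\tilde u=\theta f+[P,\theta]u$. We use the Morawetz multiplier $\mathcal X=\nabla\varphi\cdot\nabla_A+\frac12\Delta\varphi$ with $\varphi=\la x\ra$, which is antisymmetric. The magnetic field vanishes on $\supp\tilde u$, so integration by parts gives
$$\re(P\tilde u,\mathcal X\tilde u)_{L^2}=\int\varphi''(\nabla_A\tilde u,\overline{\nabla_A\tilde u})-\frac14\int\Delta^2\varphi\,|\tilde u|^2.$$
Here $\varphi''\geq\la x\ra^{-3}$ and $|\Delta^2\varphi|\leq C\la x\ra^{-3}$. The real part of $\lambda^2$ contributes nothing to the left side. Pairing the equation with $\tilde u$ gives
$$\im(\lambda^2)\|\tilde u\|^2\leq\int|\tilde f\tilde u|,\qquad\|\nabla_A\tilde u\|^2\leq k^2\|\tilde u\|^2+\int|\tilde f\tilde u|.$$
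Since $\im(\lambda^2)\leq2k$, it follows that $\im(\lambda^2)\|\tilde u\|\|\mathcal X\tilde u\|\leq Ck\int|\tilde f\tilde u|$. Pairing the equation with $\la x\ra^{-3}\tilde u$ gives, for large $k$,
$$k^2\int\la x\ra^{-3}|\tilde u|^2\leq C\int\la x\ra^{-3}|\nabla_A\tilde u|^2+C\int|\tilde f\tilde u|.$$
Combining these inequalities, we get
$$\int\la x\ra^{-3}\big(|\nabla_A\tilde u|^2+k^2|\tilde u|^2\big)\leq C\int|\tilde f|\big(|\nabla_A\tilde u|+k|\tilde u|\big).$$
By \eqref{near}, $[P,\theta]u$ has norm $O(k^{1/2})\|f\|$. It is supported in $B_2$, so it contributes $O(\|f\|^2)$ to the right side. The term $\theta f$ is handled by the Cauchy--Schwarz inequality. Hence $k\|\tilde u\|_{L^2(B)}\leq C\|f\|$, and \eqref{near} finishes the proof.
\end{proof}

Let $\rho(x)\df\max_jr_j(x)$, so that $T=2\max_{\supp\chi}\rho$.

\begin{lemma}\label{lem_G2}
For $\lambda\in\Omega_\epsilon$ and $x,y$ in a fixed ball,
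$$|G_2(x,y)|\leq C\la\vk\ra^{m+1}e^{\vk(\rho(x)+\rho(y))}\,\mathfrak n(x)\,\mathfrak n(y).$$
\end{lemma}
\begin{proof}
Write $b^y=b'+b''$. Here $b''$ consists of the components $(\ell,i)$ whose deflection angle $\omega_\ell-\phi_i(y)-\pi$ is within $\la\vk\ra^{-1/2}$ of $2\pi\ZZ$. For such a component, and for $s_j$ following $s_i$ on $\ell$, projection onto $\ell$ gives
$$r_i(y)+d_{ij}\leq r_j(y)+C\la\vk\ra^{-1}.$$
By \eqref{norms} we therefore have
$$\|vb^y\|+\|\tW vb''\|\leq Ce^{\vk\rho(y)}\mathfrak n(y).$$
Put $\hat b=b'+KWb''$. The kernel of $K$ is tempered, so $\|Kv\xi\|_{(m)}\leq C\|\xi\|$. With \eqref{b4} this gives
$$\|v\hat b\|\leq C\|\hat b\|_{(m)}\leq C\la\vk\ra^{(m+1)/2}e^{\vk\rho(y)}\mathfrak n(y).$$
Split $c^x=c'+c''$ in the same way, according to the angles $\phi_j(x)-\omega_\ell$. The same bounds hold for $vc^x$, $\tW^tvc''$ and $\hat c=c'+K^tW^tc''$. By \eqref{Y},
$$G_2=\la c^x,Wb''\ra+\la W^tc'',\hat b\ra+\la\hat c,Y\hat b\ra.$$
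We bound the first two terms by the Cauchy--Schwarz inequality, and the last one by Proposition \ref{prop_red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gaps}]
By Corollary \ref{cor_N} and Section \ref{sec_strings}, only \eqref{estimate} remains. Let $\chi_1,\chi_2$ be smooth functions supported in $\{\rho\leq T/2\}$. Starting from a point $x$ of this set, move a distance $T/2-\rho(x)$ directly away from a farthest solenoid. At the point reached, $\chi_1$ and $\chi_2$ vanish to infinite order. So $|\chi_i(x)|\leq C_a(T/2-\rho(x))^a$ for all $a$, and
\begin{equation}\label{flat}
|\chi_i(x)|e^{\vk\rho(x)}\leq C_a\la\vk\ra^{-a}e^{\vk T/2}.
\end{equation}
Lemma \ref{lem_G2} and \eqref{n} now give
\begin{equation}\label{G2}
\|\chi_1G_2\chi_2\|\leq C|\lambda|^{-1}e^{T\vk}\quad\text{on }\Omega_\epsilon.
\end{equation}

The family $\Psi(\lambda)=\lambda e^{-iT\lambda}\chi_1(G_0+G_1)\chi_2$ is holomorphic in the whole quadrant $k\geq M$, $\im\lambda\leq0$. Since $|x-y|\leq\rho(x)+\rho(y)$, we have $\|\Psi\|\leq C|\lambda|\la\vk\ra^{-1}$ there, by \eqref{hankel}, \eqref{b3} and \eqref{flat}. Thus $\Psi$ grows at most polynomially and is bounded on the vertical side. It is bounded on the real side by Lemma \ref{lem_real} and \eqref{G2}. By the Phragm\'en--Lindel\"of principle it is bounded in the quadrant. Together with \eqref{G2} and Lemma \ref{lem_real}, this proves
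$$\|\chi_1R(\lambda)\chi_2\|_{L^2\to L^2}\leq C|\lambda|^{-1}e^{T\vk}$$
in the required region.

Let $u=R(\lambda)\chi f$, so that $Pu=\lambda^2u+\chi f$. For real $\chi_1$ we have
\begin{gather*}
\|\nabla_A(\chi_1u)\|^2=\re(Pu,\chi_1^2u)_{L^2}+\|u\nabla\chi_1\|^2,\\
P(\chi u)=\chi Pu-2\nabla_A\cdot(u\nabla\chi)+u\Delta\chi.
\end{gather*}
Derivatives of $\chi$ are also supported in $\{\rho\leq T/2\}$. The two identities therefore give the cases $j=1$ and $j=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We have $\im\lambda_{\nu,z,l}=-\nu\log|\lambda_{\nu,z,l}|-2\nu\log|z|+o(1)$. So everything except the optimality of $T$ follows from Theorem \ref{thm_gaps}.

Let $0<T'<T$. Choose a small closed disc $V\subset\{\chi\neq0\}$ of diameter less than $T'$, disjoint from the lines of $\LL$, on which some $r_j$ satisfies
$$r_j\geq c+T'/2\quad\text{and}\quad r_j\geq c+r_i\ \text{ for } i\neq j,$$
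with $c>0$. Let $\lambda\to\infty$ along $\im\lambda=-\frac12\nu_1\log|\lambda|$. Then $\bW\to0$ by \eqref{scaling}, so $\bY\to0$. By \eqref{Ybound} and \eqref{b4}, $G_2=o(k^{-1})e^{\vk(r_j(x)+r_j(y))}$ on $V\times V$. Applying Laplace's method to $G_1$, we get, uniformly on $V\times V$,
$$G_1+G_2=\frac{\pi\gamma'(0)\,g_j(x)\overline{g_j(y)}\,e^{i\lambda(r_j(x)+r_j(y))}}{\lambda\sqrt{r_j(x)r_j(y)}}\Big(D_j(\phi_j(x)-\phi_j(y)-\pi;0,0)+o(1)\Big).$$
If $V$ is small, the last factor is close to $D_j(\pi;0,0)\neq0$. Integrate this kernel against $\overline{g_j(x)}e^{-i\lambda r_j(x)}$ and $g_j(y)e^{-i\lambda r_j(y)}$, whose norms in $L^2(V)$ are $O(e^{-\vk(c+T'/2)})$. This gives
$$\|1_V(G_1+G_2)1_V\|\geq c'|\lambda|^{-1}e^{(T'+2c)\vk}.$$
On $V\times V$, the kernel $G_0$ is gauge equivalent to a multiple of the free resolvent kernel. Its operator norm is $O(|\lambda|^{-1}e^{T'\vk})$, by the classical bound on the real axis and the Phragm\'en--Lindel\"of argument above. Hence \eqref{estimate} fails with $T'$ in place of $T$.
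\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Each root of $Q_\nu$ contributes $r/(4\pi\nu)+O(1)$ resonances, which gives the count.

If $p=2$, the admissible vectors are the $(-l,l)$ with $l\geq0$. Thus $F_\ell(\nu)=\max_{l\geq0}(\nu ld_{ij}-l^2/2)$. Its derivative jumps by $d_{ij}$ at each point $(2l+1)/(2d_{ij})$. Every pair gives two oriented lines, and (1) follows.

For $\nu>0$, a maximizer of $\nu q\cdot t-|q|^2/4=\nu^2|t|^2-|q-2\nu t|^2/4$ over $\ZZ^p_0$ is nondecreasing, since sorting $q$ would otherwise increase $q\cdot t$. So (2) follows from Proposition \ref{prop_generic}.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem}]
In the first situation, the minors active at $\nu_1$ are made of the two entries $\mu^{00}=2\pi h_{ji}(0,0)$ belonging to the two orientations of the line. A single entry has $c_{I,J}=0$, because $\bK$ does not connect different solenoids. In the product of the two entries the factors $\eta_\ell$ cancel. Thus
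$$Q_{\nu_1}(z)=1-\big(2\pi h_{ji}(0,0)\big)^2D_i(\pi;0,0)D_j(\pi;0,0)\,z^2,$$
where $D_j(\pi;0,0)=\sigma_j\gamma'(0)/(2i)$ and $\gamma'(0)^2=-2i$.

For three collinear points, $h_{31}(0,0)=\cos(\pi\alpha_2)(4\pi d_{13})^{-1/2}$, while $\mu^{10}_{31}\neq\mu^{01}_{31}$ by \eqref{shift}. So $m_{13}=1$ if $\alpha_2=\frac12$, which gives the stated $\nu_1$. If $d_{12}=d_{23}$, then
$$\nu q\cdot t-\tfrac14|q|^2=\tfrac12(\nu d_{13})^2-\tfrac18\big((q_3-q_1-2\nu d_{13})^2+3q_2^2\big).$$
The maximum over $\ZZ^3_0$ is always attained at some $(-l,0,l)$, and the corners occur when $2\nu d_{13}$ is odd.
\end{proof}

\appendix
\section{Generic fluxes}\label{app}
We use Laguerre's rule of signs \cite[Part V, Chapter 1]{PS}. Let $f\not\equiv0$ be real and continuous on $[0,\infty)$, with Gaussian decay. Then the number of real zeros of $\xi\mapsto\int_0^\infty e^{\xi\xi'}f(\xi')\,d\xi'$, counted with multiplicity, is at most the number of sign changes of $f$.

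\begin{proposition}\label{prop_generic}
Fix $S$ and $\ell\in\LL$. For almost all fluxes, every nondecreasing $q\in\ZZ^p_0$ is admissible.
\end{proposition}
\begin{proof}
There are countably many such $q$, so we fix one, with $q\neq0$. All solenoids indexing columns precede all solenoids indexing rows. Hence multiplying a factor $e^{-i\pi\alpha_l\sgn\xi}$ in \eqref{heat} by a nonzero constant only rescales some rows or some columns of the matrix. We may thus replace this factor by $1_{\xi>0}+e^{2\pi i\alpha_l}1_{\xi<0}$. The determinant becomes a polynomial in the variables $e^{2\pi i\alpha_l}$. It suffices to show that its constant term is nonzero. This term is the determinant obtained when every factor is $1_{\xi>0}$.

Suppose that this real matrix has a nonzero null vector $(x_{i,b})$. Define real analytic functions by $u_1=0$ and
$$u_{l+1}=e^{(t_{l+1}-t_l)\partial_\xi^2}\Big(1_{\xi>0}\,u_l+\sum_{0\leq b<-q_l}x_{l,b}(-\partial_\xi)^b\delta_0\Big).$$
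The null vector condition says that $u_l$ vanishes at $0$ to order at least $q_l$ whenever $q_l>0$. With $t=t_{l+1}-t_l$,
$$\sqrt{4\pi t}\,e^{\xi^2/4t}u_{l+1}(\xi)=\varpi_l(\xi)+\int_0^\infty e^{\xi\xi'/2t}e^{-\xi'^2/4t}u_l(\xi')\,d\xi'.$$
Here $\varpi_l$ is a polynomial of degree less than $\max(-q_l,0)$, and it vanishes exactly when all $x_{l,b}$ do.

Let $l_0$ be the first index with $\varpi_{l_0}\neq0$. For $l>l_0$, let $n_l$ be the number of real zeros of $u_l$, counted with multiplicity. Then $n_{l_0+1}\leq-q_{l_0}-1$. For $l>l_0$, the function $u_l$ has at most $n_l-\max(q_l,0)$ sign changes on $(0,\infty)$. Differentiate the last display $\max(-q_l,0)$ times to remove $\varpi_l$. Laguerre's rule and Rolle's theorem then give $n_{l+1}\leq n_l-q_l$. Therefore
$$q_p\leq n_p\leq-1-\sum_{l_0\leq l<p}q_l.$$
But $\sum_{l\geq l_0}q_l=-\sum_{l<l_0}q_l\geq0$, because $q_l\leq q_{l_0}<0$ for $l<l_0$. This is a contradiction.
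\end{proof}

\begin{thebibliography}{DMW22}

\bibitem[AK18]{AK} S. Albeverio and I. M. Karabash, \emph{On the multilevel internal structure of the asymptotic distribution of resonances}, arXiv:1807.02889.

\bibitem[AT11]{AT1} I. Alexandrova and H. Tamura, \emph{Resonance free regions in magnetic scattering by two solenoidal fields at large separation}, J. Funct. Anal. 260 (2011).

\bibitem[AT14]{AT2} I. Alexandrova and H. Tamura, \emph{Resonances in scattering by two magnetic fields at large separation and a complex scaling method}, Adv. Math. 256 (2014).

\bibitem[BW13]{BW} D. Baskin and J. Wunsch, \emph{Resolvent estimates and local decay of waves on conic manifolds}, J. Differential Geom. 95 (2013).

\bibitem[BPS00]{BPS} E. Bogomolny, N. Pavloff and C. Schmit, \emph{Diffractive corrections in the trace formula for polygonal billiards}, Phys. Rev. E 61 (2000).

\bibitem[Bur97]{Bu} N. Burq, \emph{P\^oles de diffusion engendr\'es par un coin}, Ast\'erisque 242 (1997).

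\bibitem[DMW22]{DMW} K. Datchev, J. L. Marzuola and J. Wunsch, \emph{Newton polygons and resonances of multiple delta-potentials}, arXiv:2208.07901.

\bibitem[DZ19]{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Graduate Studies in Mathematics 200, Amer. Math. Soc., 2019.

\bibitem[Gal17]{Ga} J. Galkowski, \emph{A quantitative Vainberg method for black box scattering}, Comm. Math. Phys. 349 (2017).

\bibitem[GL16]{GL} P. Gavrylenko and O. Lisovyy, \emph{Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions}, arXiv:1608.00958.

\bibitem[HW20]{HW} L. Hillairet and J. Wunsch, \emph{On resonances generated by conic diffraction}, Ann. Inst. Fourier 70 (2020), arXiv:1706.07869.

\bibitem[PS76]{PS} G. P\'olya and G. Szeg\H{o}, \emph{Problems and theorems in analysis II}, Springer, 1976.

\bibitem[SW85]{SW} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985).

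\bibitem[She00]{Sh} A. Shelankov, \emph{Paraxial propagation of a quantum charge in a random magnetic field}, arXiv:cond-mat/0002417.

\bibitem[Sto89]{St1} P. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{The Green function for the two-solenoid Aharonov--Bohm effect}, Phys. Lett. A 142 (1989).

\bibitem[Sto91]{St2} P. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Krein's formula approach to the multisolenoid Aharonov--Bohm effect}, J. Math. Phys. 32 (1991).

\bibitem[Tam15]{Ta} H. Tamura, \emph{Aharonov--Bohm effect in resonances for scattering by three solenoids}, Proc. Japan Acad. Ser. A 91 (2015).

\bibitem[Yan21a]{Y1} M. Yang, \emph{The wave trace and resonances of the magnetic Hamiltonian with singular vector potentials}, arXiv:2105.06542.

\bibitem[Yan21b]{Y2} M. Yang, \emph{Resolvent estimates for the magnetic Hamiltonian with singular vector potentials and applications}, arXiv:2112.10019.

\bibitem[YZ26]{YZ} M. Yang and J. Zhang, \emph{Strichartz estimates for Schr\"odinger equations with the multipole Aharonov--Bohm Hamiltonian}, arXiv:2605.24361.

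\end{thebibliography}
\end{document}
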